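\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}[1]{\mathcal{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{On the Locality Bound: A Proof by First Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each information symbol of an $[n,k,d]_q$ code can be recovered from at most $r$ other symbols. Gopalan, Huang, Simitci, and Yekhanin proved that the redundancy $n-k$ is then at least $\lceil k/r\rceil+d-2$.

We give a short proof of this bound. After reordering the coordinates, we consider the positions at which two codewords can differ for the first time. There are at least $k$ of them, none exceeds $n-d+1$, and no $r+1$ of them are consecutive. The bound follows by counting runs. The proof uses no linear algebra, no induction on the code, and no case analysis, and it applies to non-linear codes as it stands. Its case of equality gives the structure theorem for optimal codes.
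\end{abstract}

\section{Introduction}\label{Sec:Introduction}

A distributed storage system encodes $k$ packets of data into $n$ packets and keeps each on a different node. If the code has distance $d$, the data survives any $d-1$ failures. Most of the time only one node is down, and the cost of repair depends on how many other nodes have to be read. A packet that can be rebuilt from at most $r$ others is said to have {\it locality} $r$.

Gopalan, Huang, Simitci, and Yekhanin~\cite{GHSY} determined the price of this property. Their main theorem states that a linear $[n,k,d]_q$ code whose information symbols have locality $r$ satisfies
\begin{equation}
\label{Eqn:Main}
n-k\geq \left\lceil\frac{k}{r}\right\rceil+d-2.
\end{equation}
For $r=k$ this is the Singleton bound. Over large enough fields it is attained by the Pyramid codes of Huang, Chen, and Li~\cite{HCL}, which split one parity check of an MDS code into $\lceil k/r\rceil$ short ones.

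\subsection{Our results}

We give a simpler proof of~(\ref{Eqn:Main}), at the full strength of~\cite[Theorem~5]{GHSY}. Only the information symbols need to have locality, their repair sets may overlap in any way, and nothing is assumed about divisibility or the size of the field. The proof also covers non-linear codes.

The idea is to read the bound as
$$k\leq r\cdot(n-k-d+2),$$
and the right hand side as the length of a run times the number of runs. We exhibit a set of at least $k$ positions that consists of at most $n-k-d+2$ runs, each of length at most $r$. Asking when all the runs are full then gives the structure theorem~\cite[Theorem~7]{GHSY}.

Both statements are known, as is the extension of~(\ref{Eqn:Main}) to non-linear codes~\cite{PD,FY}. The contribution is the proof, which relies on no earlier result.

\subsection{Related work}

The proofs of~(\ref{Eqn:Main}) that we know fall into three families.

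\smallskip
{\it Sets of low rank.} The original proof~\cite{GHSY} builds a large set of coordinates of rank $k-1$, one repair group at a time. It records the gains in size and in rank, and has two cases according to whether the last group overshoots. Papailiopoulos and Dimakis~\cite{PD} and Wang and Zhang~\cite{WZ} use entropy in place of rank. Tamo and Barg~\cite{TB} find the redundant coordinates through an acyclic subgraph of the recovery graph; see also~\cite{TBF}.

\smallskip
{\it Shortening.} Forbes and Yekhanin~\cite{FY} fix the symbols of one repair group after another. They bound the size of each subcode by averaging, bound the number of rounds, and apply the Singleton bound to the last non-trivial subcode. Cadambe and Mazumdar~\cite{CM} shorten on all the chosen groups at once, and Garnier et al.~\cite{GLNZ} recently used shortening in the rank metric. The argument can be condensed to an induction on $k$, whose step checks that the shortened code keeps its locality and distance and loses at most $r$ dimensions, and whose base is the Singleton bound.

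\smallskip
{\it Parity checks.} Prakash et al.~\cite{PKLK} bound a generalized Hamming weight of the dual code, count gaps in its weight hierarchy, and apply Wei's duality theorem. Hao et al.~\cite{Hao} give a short proof for codes in which all symbols have locality. They cover the coordinates by independent local checks, show that there are at least $k/r$ of these, delete $\lceil k/r\rceil-1$ of them together with a padded set of columns, and apply the Singleton bound to what remains.

\smallskip
All of these arguments select a suitable number of repair groups, estimate a rank, an entropy, or the size of a subcode after the selection, and then treat the remaining coordinates in a separate step. The proof below has none of these stages. It fixes one order of the coordinates and makes three direct observations about one set. This is the sense in which we regard it as simpler.

Two ingredients are borrowed. Repeatedly taking the repair set of a coordinate that is not yet covered is the selection rule of~\cite{GHSY,FY,WZ,Hao}, and the redundancy of a coordinate placed after its repair set is the basis of~\cite{TB,TBF}. Also, for linear codes, observations (a) and (b) below are the textbook proof of the Singleton bound by row echelon form. We have not seen the two ingredients combined through observation (c) and the count of runs.

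\subsection{Organization}

Section~\ref{Sec:Preliminaries} contains the definitions. In section~\ref{Sec:Main} we prove the bound and then the structure theorem.

\section{Preliminaries}\label{Sec:Preliminaries}

Our notation is as follows.
\begin{itemize}
\item $[n]$ is the set $\{1,\ldots,n\}$, and $k,r,d$ are positive integers.
\item An $(n,k,d)_q$ code is a set $\mc{C}$ of $q^k$ words of length $n$, over an alphabet of size $q\geq2$, any two of which differ in at least $d$ coordinates. A linear $[n,k,d]_q$ code is a special case.
\item A set $R\subseteq[n]$ {\it determines} a coordinate $i$ if any two codewords that agree on $R$ also agree at $i$.
\end{itemize}

\begin{definition}\label{Def:Locality}
A code has information locality $r$ if there is a set $I\subseteq[n]$ such that any two distinct codewords differ somewhere on $I$, and every $i\in I$ is determined by a set $R_i\subseteq[n]\setminus\{i\}$ with $|R_i|\leq r$.
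\end{definition}

This includes the definition in~\cite{GHSY}. There, $I$ indexes a set of columns of the generator matrix that has full rank, and each of these columns is a linear combination of at most $r$ other columns. Full rank makes distinct codewords differ on $I$, and the linear combinations supply the sets $R_i$.

For a linear code $\mc{C}$, a {\it local group} is the support of a non-zero word of $\mc{C}^\perp$ of weight at most $r+1$. These sets are the hyperedges of~\cite{GHSY}. Each coordinate of a local group is determined by the rest of the group.

\section{Lower Bound and the Structure Theorem}\label{Sec:Main}

\begin{theorem}\label{Theorem:LowerBound}
Every $(n,k,d)_q$ code with information locality $r$, linear or not, satisfies
$$n-k\geq\left\lceil\frac{k}{r}\right\rceil+d-2.$$
\end{theorem}

\begin{proof}
List the coordinates as follows. As long as some $i\in I$ is unlisted, append the unlisted elements of $R_i$ and then $i$ itself, and call what was appended a {\it block}. Put any leftover coordinates at the end. Number the positions $1,\ldots,n$ in this order, and let
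$$P=\{\,j : \text{some two codewords differ for the first time at position } j\,\}.$$
\begin{enumerate}
\item[(a)] {\it $|P|\geq k$.} Any two of the $q^k$ codewords differ somewhere on $P$, so $q^k\leq q^{|P|}$.

\item[(b)] {\it $P\subseteq[n-d+1]$.} The first difference between two codewords is followed by at least $d-1$ more.

\item[(c)] {\it $P$ contains no $r+1$ consecutive positions.} Two distinct codewords differ on $I$, so their first difference lies in a block. It is not the last position of that block, which is determined by earlier positions. A block has at most $r$ other positions.
\end{enumerate}
By (a) and (b), at most $n-d+1-k$ elements of $[n-d+1]$ lie outside $P$. They cut $P$ into at most $n-k-d+2$ runs of consecutive positions, and by (c) each run has length at most $r$. Hence
\begin{equation}
\label{Eqn:Runs}
k\leq|P|\leq r\,(n-k-d+2).
\end{equation}
So the integer $n-k-d+2$ is at least $k/r$, which is the claim.
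\end{proof}

For a linear code, $P$ is the set of pivot columns of the generator matrix in row echelon form. Here is the picture for $n=11$, $k=6$, $d=4$, $r=2$, where the bound holds with equality. Bullets mark the elements of $P$.
$$
\underbrace{\bullet\ \bullet\ \circ\ \bullet\ \bullet\ \circ\ \bullet\ \bullet}_{n-d+1}\ \ \underbrace{\circ\ \circ\ \circ}_{d-1}
$$
When $r\mid k$, equality always forces such a pattern, and the structure theorem can be read from its first two runs.

\begin{theorem}\label{Theorem:Structure}
Let $r$ be a divisor of $k$ with $r<k$. In a linear $[n,k,d]_q$ code with information locality $r$ and $n=k+k/r+d-2$, every local group has exactly $r+1$ elements, and distinct local groups are disjoint.
\end{theorem}

\begin{proof}
The proof of theorem~\ref{Theorem:LowerBound} used three properties of the list: the blocks form an initial segment containing $I$, each has at most $r+1$ elements, and the last position of each is determined by earlier positions. We may therefore open the list with any blocks that have the last two properties, and continue by the same rule.

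For every such list, both ends of~(\ref{Eqn:Runs}) equal $k$. So $P$ consists of exactly $k/r\geq2$ runs of length $r$, and the $k/r-1$ elements of $[n-d+1]\setminus P$ are all needed to separate them. In particular,
\begin{equation}
\label{Eqn:Pattern}
r+1 \text{ is the only element of } [2r+1] \text{ that is not in } P.
\end{equation}

Let $T$ be a local group, and take $T$ as the first block. This block ends at position $|T|\leq r+1$, which is not in $P$. By~(\ref{Eqn:Pattern}), $|T|=r+1$.

Let $T'$ be a different local group. It also has $r+1$ elements, so $T'\setminus T$ is non-empty. Take $T$ and $T'\setminus T$ as the first two blocks. The second ends at position $|T\cup T'|>r+1$, which is not in $P$. By~(\ref{Eqn:Pattern}), $|T\cup T'|\geq2r+2$, so $T$ and $T'$ are disjoint.
\end{proof}

\end{document}
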